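\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}

\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Hs}{\mathbb{H}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\card}{\operatorname{card}}

\title[Exponential integrability for quasiregular mappings]
{An elementary proof of exponential integrability for quasiregular mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
P.~Poggi-Corradini and K.~Rajala extended the Chang--Marshall inequality to
quasiregular mappings of the unit ball of $\R^n$. We give a short proof of
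their theorem, with the same exponent, from the inequalities of H\"older and
Morrey. It needs no modulus of path families, no symmetrization and no
egg-yolk principle, and it applies to all monotone Sobolev mappings. In a
separate section we also give a short proof of their egg-yolk principle.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $n\geq 2$ and $p=n/(n-1)$. We write $\B^n(a,r)$ for the open ball
in $\R^n$ with center $a$ and radius $r$, and $\St^{n-1}(a,r)$ for its
boundary. The unit ball $\B^n$ has volume $\alpha_n$, and the unit sphere
$\St^{n-1}$ has Hausdorff measure
$\cH_{n-1}(\St^{n-1})=\omega_{n-1}=n\alpha_n$. The letter $C$ stands for
constants that depend only on $n$ and may change from line to line.

Let $\Omega\subset\R^n$ be a domain and $K\geq1$. Recall that
$f\in W^{1,n}_{loc}(\Omega,\R^n)$ is {\sf $K$-quasiregular} if
$\|Df(x)\|^n\leq KJ(x,f)$ almost everywhere, where $\|\cdot\|$ is the operator
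norm and $J(x,f)=\det Df(x)$. By Reshetnyak's theorem, such a mapping is
continuous, and is either constant or open; see \cite{rickman}.

We call a continuous mapping $f:\Omega\to\R^d$ {\sf monotone} if
$\diam f(\overline B)=\diam f(\partial B)$ for every ball $B$ with
$\overline B\subset\Omega$. Quasiregular mappings are monotone, because for an
open mapping a pair of points maximizing $|f(x)-f(x')|$ over
$\overline B\times\overline B$ must lie on $\partial B$.

\subsection{Exponential integrability}

If $f\in W^{1,n}_{loc}(\B^n,\R^d)$ is continuous and $\|Df\|\in L^n(\B^n)$,
then $\int_{1/2}^1\|Df(r\zeta)\|\,dr<\infty$ for almost every
$\zeta\in\St^{n-1}$. Hence the {\sf trace}
$f^\star(\zeta)=\lim_{r\uparrow1}f(r\zeta)$ exists almost everywhere. The
starting point of the subject is the following theorem on the unit disk $\D$.

\begin{theoremA}[Chang--Marshall \cite{chang-marshall}]
The integrals $\int_0^{2\pi}\exp(|f^\star(e^{i\theta})|^2)\,d\theta$ are
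uniformly bounded over all analytic functions $f$ on $\D$ with $f(0)=0$ and
$\int_\D|f'|^2\,dA\leq\pi$.
\end{theoremA}

Our aim is a simple proof of its extension to space, which is the main theorem
of Poggi-Corradini and Rajala \cite{pc-rajala}. Their statement allows the
bound to depend on $K$ as well as on $n$.

\begin{theorem}\label{thm:expint}
Let $f:\B^n\to\R^n$ be $K$-quasiregular, with $f(0)=0$ and
$\int_{\B^n}J(x,f)\,dx\leq\alpha_n$. Then
\[
\int_{\St^{n-1}}\exp\left((n-1)\Big(\frac{n}{2K}\Big)^{\frac1{n-1}}
|f^\star(\zeta)|^{\frac n{n-1}}\right)d\cH_{n-1}(\zeta)\leq C(n).
\]
\end{theorem}

Quasiregularity will enter only through monotonicity and the bound
$\int_{\B^n}\|Df\|^n\leq K\alpha_n$. Set
\[
\kappa=(n-1)^{n-1}\,\frac{\omega_{n-1}}2 .
\]
Theorem \ref{thm:expint} is a rescaled special case of the next result.

\begin{theorem}\label{thm:monotone}
Let $f\in W^{1,n}_{loc}(\B^n,\R^d)$ be monotone, with $f(0)=0$ and
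$\int_{\B^n}\|Df\|^n\leq\kappa$. Then
\[
\int_{\St^{n-1}}\exp\left(|f^\star|^{p}\right)d\cH_{n-1}\leq C(n).
\]
\end{theorem}

\subsection{Further remarks}

The proof in \cite{pc-rajala} follows Marshall's approach \cite{marshall} to
Theorem~A and has three parts. An egg-yolk principle is proved by path lifting
and Poletsky's inequality. A distribution estimate of Beurling type is derived
from a modulus bound, spherical symmetrization and the asymptotics of ring
capacities. Finally, a change of variables leads to Moser's one-dimensional
inequality \cite{moser}, which is quoted.

The closest later work is that of Pankka, Poggi-Corradini and Rajala
\cite{ppr}, who proved Theorem \ref{thm:monotone} for $d=1$ and showed that
$\kappa$ cannot be increased. The idea of using monotonicity is theirs. In
their scalar setting the first of the three parts becomes easy, while the other
two remain. Their theorem does not apply to $|f|$ for quasiregular $f$, since
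$|f|$ need not be monotone. For general Sobolev functions, normalized by an
average, sharp trace inequalities are due to Cianchi \cite{cianchi}; see also
\cite{fontana-morpurgo}. Recently Frank and Ivanisvili \cite{frank-ivanisvili}
found a very short proof of Theorem~A that even gives the best bound, $2\pi e$.
It relies on the Cauchy--Riemann equations and covers the case $n=2$, $K=1$ of
Theorem \ref{thm:expint}. Our method does not give the best bound.

None of these results is used below. Apart from Reshetnyak's theorem and basic
properties of Sobolev functions, the proof of Theorem \ref{thm:expint} quotes
only Morrey's inequality. Its general plan comes from Adams \cite{adams}: bound
a function by a potential of its gradient, estimate the rearrangement, and
finish with a one-dimensional lemma. For the last step we adapt, and prove in
full, the level set argument known as the Adams--Garsia lemma
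\cite[Lemma 1]{adams}. The usual rearrangement inequality for convolutions is
not needed, because we slice a half-space by horizontal hyperplanes.

\subsection{A substitute for Beurling's estimate}

Let $\Hs=\R^{n-1}\times(0,\infty)$, with points written $(x,y)$. Let $\mu$ be
Lebesgue measure on $Q=\{x\in\R^{n-1}:|x|\leq3\}$, normalized so that
$\mu(Q)=1$.

\begin{theorem}\label{thm:slab}
Let $g:\overline\Hs\to\R^d$ be bounded and continuous. Suppose that $g$ is
monotone and of class $W^{1,n}_{loc}$ in $\Hs$, that $g(0,3)=0$, and that
$\int_\Hs\|Dg\|^n\leq\kappa$. For $t\geq0$ put $h_t=e^{-t/(n-1)}$ and
\[
\lambda(t)=\inf\big\{s\geq0:\mu\{x:|g(x,0)|>s\}\leq e^{-t}\big\},\qquad
m(t)=\frac1\kappa\int_{\{0<y<h_t\}}\|Dg\|^n .
\]
Then, for some $L=L(n)>0$ and all $0\leq a\leq b$,
\begin{equation}\label{eq:main}
\lambda(b)\leq(1-m(a))^{1/n}(a+L)^{1/p}+m(a)^{1/n}(b-a+L)^{1/p}.
\end{equation}
\end{theorem}

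\subsection{The egg-yolk principle}

At the critical exponent one cannot afford to add a constant to $|f|$, since
$(s+1)^p-s^p$ is unbounded. Each such error has to be paid for with energy that
is not used elsewhere. In \cite{pc-rajala} the energy is divided according to
the value of $|f|$, and the following theorem shows that the low values carry
enough of it. For analytic functions it was conjectured in \cite{marshall} and
proved in \cite{pc}.

\begin{theorem}\label{thm:egg}
There is $r_0=r_0(n,K)\in(0,1)$ with the following property. If
$f:\B^n\to\R^n$ is $K$-quasiregular, $f(0)=0$, $M>0$ and
\[
\int_{\{|f|<M\}}J(x,f)\,dx<\alpha_nM^n,
\]
then $|f|<M$ on $\B^n(0,r_0)$.
\end{theorem}

We divide the energy according to the height $y$ instead, and this makes
Theorem \ref{thm:egg} unnecessary. The proof of Theorem \ref{thm:expint} is
complete at the end of Section \ref{sec:expint}. Since Theorem \ref{thm:egg} is
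of independent interest, we give it a short proof in Section \ref{sec:egg}.

\section{Oscillation estimates}\label{sec:osc}

We need the Sobolev embedding with exponent $n$ in dimension $n-1$.

\begin{lemma}[Morrey's inequality; see \cite{evans-gariepy} and
\cite{gehring}]
Let $v$ be a continuous real-valued function with weak gradient in $L^n$,
defined either on $\R^{n-1}$ or on a sphere $S\subset\R^n$ of radius $r$. Then,
respectively,
\begin{align}
|v(z)-v(z')|^n&\leq C|z-z'|\int_{\R^{n-1}}|\nabla v|^n,\label{eq:plane}\\
|v(z)-v(z')|^n&\leq Cr\int_S|\nabla v|^n\,d\cH_{n-1}\label{eq:sphere}
\end{align}
for all $z,z'$.
\end{lemma}

By Fubini's theorem, a continuous $W^{1,n}_{loc}$ mapping restricts to a
mapping of the same class, with the expected tangential derivative, on almost
every horizontal hyperplane and on almost every sphere with a given center.
Hyperplanes and spheres will always be chosen from among these. The next lemma
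is the classical oscillation estimate, cf.~\cite{gehring}. It is the only place
in the proof of Theorem \ref{thm:monotone} where monotonicity is needed.

\begin{lemma}\label{lem:osc}
If $g$ is monotone and of class $W^{1,n}$ in $\B^n(z,2)$, then
\[
\diam g(\B^n(z,1))\leq C\Big(\int_{\B^n(z,2)}\|Dg\|^n\Big)^{1/n}.
\]
\end{lemma}

\begin{proof}
Choose $S=\St^{n-1}(z,r)$, $1<r<2$, with
$\int_S\|Dg\|^n\,d\cH_{n-1}\leq\int_{\B^n(z,2)}\|Dg\|^n$. By monotonicity it is
enough to bound $\diam g(S)$. For this, apply \eqref{eq:sphere} to $g\cdot e$
for every unit vector $e\in\R^d$.
\end{proof}

\section{Proof of Theorem \ref{thm:slab}}\label{sec:slab}

Let $u=|g|$, so that $|\nabla u|\leq\|Dg\|$, and put
\[
E(h,k)=\frac1\kappa\int_{\{h<y<k\}}\|Dg\|^n .
\]
Thus $E(0,\infty)\leq1$ and $m(t)=E(0,h_t)$. We average $u$ at height $y$ over
all rays issuing from $(x,0)$:
\[
A(x,y)=\int_{\R^{n-1}}u(x+yw,y)P(w)\,dw,\qquad
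P(w)=\frac2{\omega_{n-1}}(1+|w|^2)^{-n/2}.
\]
Here $P$ is the Poisson kernel of $\Hs$, and $\int_{\R^{n-1}}P=1$.

\begin{lemma}\label{lem:average}
\textup{(a)} For all $x\in\R^{n-1}$ and $0<h\leq k$,
\[
|A(x,h)-A(x,k)|\leq E(h,k)^{1/n}\Big((n-1)\log\frac kh\Big)^{1/p}.
\]
\textup{(b)} For every $h>0$ there is $y\in(h/2,h)$ such that
\[
|A(x,h)-u(x',y)|\leq CE(h/2,h)^{1/n}\qquad\text{whenever }|x-x'|\leq h.
\]
\end{lemma}

\begin{proof}
(a) For almost every $w$ the function $y\mapsto u(x+yw,y)$ is absolutely
continuous on $[h,k]$, with derivative $\nabla u\cdot(w,1)$. Integrate this
derivative, substitute $z=x+yw$, and apply H\"older's inequality:
\begin{align*}
|A(x,h)-A(x,k)|
&\leq\frac2{\omega_{n-1}}\int_h^k\int_{\R^{n-1}}
\frac{|\nabla u(z,y)|}{(|z-x|^2+y^2)^{(n-1)/2}}\,dz\,dy\\
&\leq\frac2{\omega_{n-1}}\big(\kappa E(h,k)\big)^{1/n}
\Big(\int_h^k\frac{\omega_{n-1}}{2y}\,dy\Big)^{1/p}.
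\end{align*}
The last step uses $\int(|z-x|^2+y^2)^{-n/2}\,dz=\omega_{n-1}/(2y)$. Since
$(2\kappa/\omega_{n-1})^{1/n}=(n-1)^{1/p}$, this is the claim.

(b) Choose $y\in(h/2,h)$ with
$h\int_{\R^{n-1}}|\nabla u(z,y)|^n\,dz\leq2\kappa E(h/2,h)$. If
$|x-x'|\leq h$, then \eqref{eq:plane} gives
\[
|u(x+yw,y)-u(x',y)|\leq C(1+|w|)^{1/n}E(h/2,h)^{1/n}.
\]
As $(1+|w|)^{1/n}P(w)$ is integrable, we get
$|A(x,y)-u(x',y)|\leq CE(h/2,h)^{1/n}$. By (a), $|A(x,h)-A(x,y)|$ satisfies a
bound of the same form.
\end{proof}

Fix $0\leq a\leq b$. We descend from the zero of $g$ to the boundary through
four disjoint layers, separated by the heights $1$, $h_a$ and $h_b$.

\emph{The top layer.} Take $y\in(2,4)$ from Lemma \ref{lem:average}(b) with
$h=4$. Since $g(0,3)=0$, Lemma \ref{lem:osc} with center $(0,3)$ gives
$u(0,y)\leq CE(1,\infty)^{1/n}$. For $x\in Q$, part (b) of Lemma
\ref{lem:average} compares $u(0,y)$ with $A(x,4)$, and part (a) compares
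$A(x,4)$ with $A(x,1)$. Hence
\begin{equation}\label{eq:top}
A(x,1)\leq CE(1,\infty)^{1/n},\qquad x\in Q.
\end{equation}

\emph{The two middle layers.} Using Lemma \ref{lem:average}(a) twice, we get
\begin{equation}\label{eq:middle}
A(x,h_b)\leq A(x,1)+E(h_a,1)^{1/n}a^{1/p}+E(h_b,h_a)^{1/n}(b-a)^{1/p}.
\end{equation}

\emph{The bottom layer.} Let $R(x)=\int_0^{h_b}|\nabla u(x,s)|\,ds$. Take $y$
from Lemma \ref{lem:average}(b) with $h=h_b$. For almost every $x$,
\begin{equation}\label{eq:bottom}
u(x,0)\leq u(x,y)+R(x)\leq A(x,h_b)+CE(0,h_b)^{1/n}+R(x).
\end{equation}
By H\"older's inequality,
$\int_{\R^{n-1}}R^n\leq h_b^{n-1}\kappa E(0,h_b)=e^{-b}\kappa E(0,h_b)$. So, by
Chebyshev's inequality, $R\leq CE(0,h_b)^{1/n}$ on $Q$ outside a set of
$\mu$-measure at most $e^{-b}$.

Combining this with \eqref{eq:top}, \eqref{eq:middle} and \eqref{eq:bottom}, we
find $L=L(n)$ such that
\[
\lambda(b)\leq E(1,\infty)^{1/n}L^{1/p}+E(h_a,1)^{1/n}a^{1/p}
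+E(h_b,h_a)^{1/n}(b-a)^{1/p}+E(0,h_b)^{1/n}L^{1/p}.
\]
Now apply H\"older's inequality in the form
\begin{equation}\label{eq:holder}
\xi_1^{1/n}\eta_1^{1/p}+\xi_2^{1/n}\eta_2^{1/p}
\leq(\xi_1+\xi_2)^{1/n}(\eta_1+\eta_2)^{1/p}
\end{equation}
to the first two terms, and then to the last two. Since
$E(h_a,\infty)\leq1-m(a)$ and $E(0,h_a)=m(a)$, the result is \eqref{eq:main}.
\qed

\section{Exponential integrability}\label{sec:expint}

\begin{lemma}\label{lem:oned}
Let $L>0$. Suppose that $\lambda:[0,\infty)\to[0,\infty)$ is measurable, that
$m:[0,\infty)\to[0,1]$, and that \eqref{eq:main} holds for all
$0\leq a\leq b$. Then
\[
\int_0^\infty\exp(\lambda(t)^p-t)\,dt\leq5Ne^{3L},\qquad
\text{where }N=2^{n+1}n.
\]
\end{lemma}

\begin{proof}
Put $D(t)=t+3L-\lambda(t)^p$. For $\theta>0$, the last term of \eqref{eq:main}
equals $(\theta^{n-1}m(a))^{1/n}((b-a+L)/\theta)^{1/p}$. Thus \eqref{eq:holder}
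and the inequality $(1+x)^{1/(n-1)}\leq1+x/(n-1)$, $x\geq-1$, give
\begin{equation}\label{eq:theta}
\lambda(b)^p\leq\Big(1+\frac{\theta^{n-1}-1}{n-1}\,m(a)\Big)
\Big(a+L+\frac{b-a+L}\theta\Big).
\end{equation}
With $\theta=1/2$ and $b=a$ this yields
$\lambda(a)^p\leq(1-\frac{m(a)}{2n})(a+3L)$, that is,
\begin{equation}\label{eq:first}
m(a)(a+3L)\leq2nD(a).
\end{equation}
In particular $D\geq0$. With $\theta=2$, \eqref{eq:theta} yields
$\lambda(b)^p\leq(1+2^{n-1}m(a))(a+3L+\frac{b-a}2)$. Rearranging and using
\eqref{eq:first}, we obtain
\begin{equation}\label{eq:second}
\big(1-2^{n-1}m(a)\big)\frac{b-a}2\leq D(b)+2^nnD(a).
\end{equation}

Let $s>0$, and suppose that $Ns\leq a\leq b$ and $D(a),D(b)\leq s$. Then
$m(a)\leq2^{-n}$ by \eqref{eq:first}, and so $b-a\leq4Ns$ by \eqref{eq:second}.
Therefore the set $\{D\leq s\}$ has measure at most $Ns+4Ns$, and
\[
\int_0^\infty e^{-D(t)}\,dt=\int_0^\infty|\{D\leq s\}|\,e^{-s}\,ds\leq5N.
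\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:monotone}]
The dilations $x\mapsto f(rx)$, $0<r<1$, satisfy the same hypotheses as $f$. By
Fatou's lemma we may therefore assume that $f$ is continuous on
$\overline{\B}^n$. Fix a M\"obius transformation $T$ of $\Hs$ onto $\B^n$ with
$T(0,3)=0$. It takes balls to balls, and the $n$-energy is conformally
invariant. So $g=f\circ T$ satisfies the hypotheses of Theorem \ref{thm:slab}.

The set $\Sigma=T(Q\times\{0\})$ is a closed hemisphere, and $T$ has bounded
derivative on $Q\times\{0\}$. Also, $\lambda(t)$ is the value at $e^{-t}$ of
the decreasing rearrangement of $|g(\cdot,0)|$ with respect to $\mu$. By
Theorem \ref{thm:slab} and Lemma \ref{lem:oned},
\[
\int_\Sigma\exp(|f|^p)\,d\cH_{n-1}\leq C\int_Q\exp(|g(x,0)|^p)\,d\mu(x)
=C\int_0^\infty\exp(\lambda(t)^p-t)\,dt\leq C.
\]
The same bound for $x\mapsto f(-x)$ takes care of the opposite hemisphere.
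\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:expint}]
The mapping $f$ is monotone and $\int_{\B^n}\|Df\|^n\leq K\alpha_n$. Apply
Theorem \ref{thm:monotone} to $cf$, where $c^n=\kappa/(K\alpha_n)$, and note
that
\[
c^p=\Big(\frac{\kappa}{K\alpha_n}\Big)^{\frac1{n-1}}
=(n-1)\Big(\frac n{2K}\Big)^{\frac1{n-1}}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:egg}}\label{sec:egg}

We may assume that $M=1$ and that $f$ is non-constant, hence open. By the
change of variables formula for quasiregular mappings \cite{rickman},
\[
\int_{\B^n}\card f^{-1}(y)\,dy=\int_{\{|f|<1\}}J(x,f)\,dx<\alpha_n .
\]
So $f$ omits a point of $\B^n$.

We first bound the energy of $f$ on the set where $|f|<2$. The tool is a
Caccioppoli inequality, of a kind familiar from value distribution theory;
cf.~\cite{mattila-rickman}. For $y\in\R^n$ let $\rho(y)=(1+2|y|^2)^{-1}$ and
$W(y)=-\rho(y)^ny$. Then
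\[
|W|\leq\rho^{n-1},\qquad
\dv W=n(2|y|^2-1)\rho^{n+1}\geq n\big(\tfrac13\rho^n-2\chi_{\B^n}\big).
\]
Fix $\eta\in C_0^\infty(\B^n)$ with $0\leq\eta\leq1$ and $\eta=1$ on
$\B^n(0,1/2)$. For smooth mappings, Piola's identity gives
$\dv\big((\adj Df)\,W(f)\big)=(\dv W)(f)\,J(\cdot,f)$. By mollification, our
$f$ satisfies
\[
\int\eta^n\,(\dv W)(f)\,J(\cdot,f)
=-n\int\eta^{n-1}\,\nabla\eta\cdot(\adj Df)\,W(f).
\]
Let $X=\int\eta^n\rho(f)^n\|Df\|^n$, which is finite. Since
$\|\adj Df\|\leq\|Df\|^{n-1}$, the distortion inequality and H\"older's
inequality give
\[
\frac X{3K}-2\alpha_n\leq\|\nabla\eta\|_{L^n}X^{1/p}.
\]
Thus $X$ is bounded in terms of $n$ and $K$. As $\rho(y)\geq1/9$ for
$|y|\leq2$,
\[
\int_{\B^n(0,1/2)\cap\{|f|<2\}}\|Df\|^n\leq C_1(n,K).
\]
Consequently, given $r_0<1/2$, there is a ball $B=\B^n(0,r)$, $r_0<r<1/2$, with
\begin{equation}\label{eq:good}
r\int_{\partial B\cap\{|f|<2\}}\|Df\|^n\,d\cH_{n-1}
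\leq\frac{C_1(n,K)}{\log(1/(2r_0))}.
\end{equation}

There is a point $z\in\partial B$ with $|f(z)|<1$. Otherwise the set
$f(B)\cap\B^n=f(\overline B)\cap\B^n$, which contains $0$, would be both open
and closed in $\B^n$, and $f$ would omit no point of $\B^n$. The function
$v=\min\{|f-f(z)|,1\}$ vanishes at $z$ and is locally constant near every point
where $|f|\geq2$. If $r_0=r_0(n,K)$ is small enough, then \eqref{eq:sphere} and
\eqref{eq:good} give $v<1/2$ on $\partial B$. Hence $\diam f(\partial B)<1$. By
monotonicity $\diam f(\overline B)<1$, and since $f(0)=0$ we conclude that
$|f|<1$ on $B\supset\B^n(0,r_0)$. \qed

\end{document}
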